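\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal Online Discrepancy Minimization with a Four-Row Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a recent theorem of Aden-Ali: vectors
$v_1,\dots,v_T\in\R^d$ of Euclidean length at most $1$, fixed in advance and
revealed one by one, can be signed online in total time $O(dT)$ so that each
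signed prefix sum is a sum of three dependent standard Gaussian vectors. With
high probability the signs then satisfy the optimal bound
\[
\max_{1\le t\le T}\|\eps_1v_1+\dots+\eps_tv_t\|_\infty=O\big(\sqrt{\log T}\big).
\]
The original proof couples three Metropolis walks. Its main step builds the
coupling by solving a system of inequalities and rounding the solution. We keep
the walks and replace that step by an explicit table with four rows, whose
marginals are checked by a one-line calculation.
\end{abstract}

\paragraph{Statement on AI use.}
This note, including the coupling in Lemma~\ref{lem:table}, was produced by
Claude, an AI model developed by Anthropic. It has not been checked by a human
or by a proof assistant.

\section{Introduction}

In the \emph{online Koml\'os problem}, vectors $v_1,\dots,v_T\in\R^d$ of
Euclidean length at most $1$ arrive in order, and each $v_t$ must be given an
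irrevocable sign $\eps_t\in\{\pm1\}$ on arrival. The adversary is oblivious,
meaning that the sequence does not depend on the random choices of the
algorithm. The aim is to control the \emph{prefix discrepancy}
\[
\max_{1\le t\le T}\|S_t\|_\infty,
\qquad\text{where}\quad S_t=\eps_1v_1+\dots+\eps_tv_t.
\]
Balancing games of this kind go back to Spencer~\cite{Spe77}.

Alweiss, Liu, and Sawhney~\cite{ALS21} obtained prefix discrepancy
$O(\log(dT))$ in linear time. Kulkarni, Reis, and Rothvoss~\cite{KRR24} reached
$O(\sqrt{\log T})$ with an exponential-time algorithm, and proved a matching
lower bound. In between, Liu, Sah, and Sawhney~\cite{LSS22} introduced a walk
with steps in $\{-v_t,0,v_t\}$ that leaves a Gaussian law invariant. They also
observed a parity obstruction, which shows that no such walk can use only the
steps $\pm v_t$.

The closest work to ours is that of Aden-Ali~\cite{Ade26}, who achieved the
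optimal bound in linear time and credits GPT-5.5 Pro with finding the argument.
His \emph{Gaussian triplet walk} avoids the obstruction by running three
Gaussian-preserving walks whose coefficients
$\delta_1,\delta_2,\delta_3\in\{-1,0,1\}$ are coupled to add up to a sign.
The longest part of his proof is the construction of this coupling
\cite[Lemma~6]{Ade26}. It shows that a certain box in $\R^3$ meets a certain
slab, finds a common point greedily, rounds that point to three signs by
systematic sampling, and mixes the result with a second distribution that
corrects the marginals. We know of no other proof. Altschuler and
Tikhomirov~\cite{AT26} quote the coupling lemma in their work on the online
Beck--Fiala problem, and Russo and Wei~\cite{RW26} apply the algorithm to the
online Steinitz problem.

Our contribution is a coupling that needs no feasibility argument and no
rounding. We choose one walk at random to be the \emph{leader} and call the
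other two \emph{followers}. The leader makes an unbiased step or rests. Each
follower draws a biased sign and moves by it with probability exactly $1/2$.
As in the familiar example of two fair bits, this last requirement can be met
in two ways: exactly one follower moves, or both or neither do. We use the
first way when the leader rests and the second when it moves, so the number of
moving walks is always odd. When all three move, the leader cancels one
follower. The total is therefore a sign, and the step of each walk has a law
that does not depend on the positions of the other two.

The use of three walks, their transition probabilities, and their starting
point are taken from~\cite{Ade26}, and we prove everything we need about them.
With the new coupling they give Algorithm~\ref{alg:walk}, which has the full
guarantee of~\cite[Theorem~1]{Ade26}.\footnote{Running times treat real
arithmetic, exponentials, and scalar uniform or Gaussian samples as unit-cost
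operations, as is implicit in~\cite{Ade26}.}

\begin{theorem}\label{thm:main}
Let $v_1,\dots,v_T$ be any fixed vectors in the Euclidean unit ball of $\R^d$.
Algorithm~\ref{alg:walk} signs them online in total time $O(dT)$, and for every
$t\le T$ its signs $\eps_1,\dots,\eps_t\in\{\pm1\}$ satisfy
\[
\eps_1v_1+\dots+\eps_tv_t=G_{t,1}+G_{t,2}+G_{t,3},
\]
where each of $G_{t,1},G_{t,2},G_{t,3}$ has law $\N(0,I_d)$.
\end{theorem}

The discrepancy bounds of~\cite{Ade26} follow with the same constants.

\begin{theorem}\label{thm:prefix}
In the setting of Theorem~\ref{thm:main}, for every $\eta\in(0,1/2)$,
\[
\Pr\Big(\max_{1\le t\le T}\|S_t\|_\infty>\sqrt{18\log(2T^2/\eta)}\Big)\le\eta.
\]
\end{theorem}

Looking only at the last prefix gives the offline bound of
Banaszczyk~\cite{Ban98} in linear time.

\begin{corollary}\label{cor:offline}
Given $A\in\R^{d\times T}$ with columns in the Euclidean unit ball, one can
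sample $\eps\in\{\pm1\}^T$ in time $O(dT)$ so that, for every $\eta\in(0,1/2)$,
\[
\Pr\Big(\|A\eps\|_\infty>\sqrt{18\log(2\min\{d,T\}/\eta)}\Big)\le\eta.
\]
\end{corollary}

Constant offline discrepancy is now known to be achievable, since Guo, Fang,
and Lu have proved the Koml\'os conjecture. See~\cite{KL26} for an elementary
proof and~\cite{GFL26} for a polynomial-time algorithm.

\section{Gaussian triplet walk with a leader}\label{sec:walk}

This section contains the whole proof of Theorem~\ref{thm:main}. Let $\gamma$
be the standard Gaussian density on $\R^d$. For $x,v\in\R^d$ and $s=\pm1$, the
Metropolis acceptance probability~\cite{MRRTT53} of the move from $x$ to $x+sv$
is
\[
\alpha_v^{s}(x)=\min\Big\{1,\frac{\gamma(x+sv)}{\gamma(x)}\Big\}
=\min\Big\{1,\;e^{-s\la x,v\ra-\|v\|_2^2/2}\Big\}.
\]
We abbreviate the superscripts $\pm1$ to $\pm$. The next proposition collects
the two facts about these numbers that appear as Propositions~4 and~5
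of~\cite{Ade26}.

\begin{proposition}\label{prop:metropolis}
Fix $v\in\R^d$ with $\|v\|_2\le1$.
\begin{enumerate}
\item[(a)] If $G\sim\N(0,I_d)$ and $\delta\in\{-1,0,1\}$ satisfies
$\Pr(\delta=s\mid G)=\alpha_v^s(G)/3$ for $s=\pm1$, then
$G+\delta v\sim\N(0,I_d)$.
\item[(b)] $\alpha_v^+(x)+\alpha_v^-(x)\ge1$ for all $x\in\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Adding the mass that enters $x$ and subtracting the mass that leaves, we
find that $G+\delta v$ has density
\[
\gamma(x)+\frac13\sum_{s=\pm1}
\Big[\gamma(x+sv)\,\alpha_v^{-s}(x+sv)-\gamma(x)\,\alpha_v^{s}(x)\Big].
\]
Each bracket vanishes, because both of its terms equal
$\min\{\gamma(x),\gamma(x+sv)\}$.

(b) Either one summand is $1$, or the sum is
$2e^{-\|v\|_2^2/2}\cosh\la x,v\ra\ge2/\sqrt e>1$.
\end{proof}

We now write down the coupling.

\begin{lemma}\label{lem:table}
For $\ell=1,2,3$, let $\alpha_\ell^+,\alpha_\ell^-\in[0,1]$ satisfy
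$\theta_\ell:=\alpha_\ell^++\alpha_\ell^--1\ge0$. Draw independently a uniform
leader $i\in\{1,2,3\}$ and signs $\sigma_1,\sigma_2,\sigma_3\in\{\pm1\}$ with
$\E\sigma_\ell=\alpha_\ell^+-\alpha_\ell^-$. Let $j<k$ be the two indices other
than $i$. Given these choices, define $\delta_i,\delta_j,\delta_k$ by a random
row of the following table.
\begin{center}
\begin{tabular}{c@{\qquad}ccc@{\qquad}c}
\toprule
probability & $\delta_i$ & $\delta_j$ & $\delta_k$ & sum\\
\midrule
$(1-\theta_i)/2$ & $0$         & $\sigma_j$ & $0$        & $\sigma_j$\\
$(1-\theta_i)/2$ & $0$         & $0$        & $\sigma_k$ & $\sigma_k$\\
$\theta_i/2$     & $\sigma_j$  & $0$        & $0$        & $\sigma_j$\\
$\theta_i/2$     & $-\sigma_j$ & $\sigma_j$ & $\sigma_k$ & $\sigma_k$\\
\bottomrule
\end{tabular}
\end{center}
Then $\delta_1+\delta_2+\delta_3\in\{\pm1\}$ always, and
$\Pr(\delta_\ell=s)=\alpha_\ell^s/3$ for every $\ell$ and $s=\pm1$.
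\end{lemma}

\begin{proof}
The sampling is well defined since $\theta_\ell\in[0,1]$ and
$|\alpha_\ell^+-\alpha_\ell^-|\le1$, and every row sums to a sign. Condition on
the leader and the signs, and read the columns. If $\ell$ is the leader, then
$\delta_\ell=s$ with probability $\theta_\ell/2$. If $\ell$ is a follower, then
$\delta_\ell=\sigma_\ell$ with probability $(1-\theta_i)/2+\theta_i/2=1/2$, and
$\delta_\ell=0$ otherwise. Hence
\[
\Pr(\delta_\ell=s)
=\frac13\cdot\frac{\theta_\ell}{2}+\frac23\cdot\frac{\Pr(\sigma_\ell=s)}{2}
=\frac{\alpha_\ell^s+\alpha_\ell^{-s}-1}{6}
+\frac{1+\alpha_\ell^s-\alpha_\ell^{-s}}{6}
=\frac{\alpha_\ell^s}{3}.\qedhere
\]
\end{proof}

\begin{algorithm}[H]
\caption{\texttt{Triplet-Walk-With-Leader}}\label{alg:walk}
\begin{algorithmic}[1]
\State Draw independent $G,G'\sim\N(0,I_d)$
\State $(G_{0,1},G_{0,2},G_{0,3})\gets
\big(G,\;-\tfrac12G+\tfrac{\sqrt3}{2}G',\;-\tfrac12G-\tfrac{\sqrt3}{2}G'\big)$
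\For{each arriving vector $v_t$}
\State Draw $(\delta_1,\delta_2,\delta_3)$ as in Lemma~\ref{lem:table}, with
$\alpha_\ell^\pm=\alpha_{v_t}^\pm(G_{t-1,\ell})$ and fresh randomness
\State $G_{t,\ell}\gets G_{t-1,\ell}+\delta_\ell v_t$ for $\ell=1,2,3$
\State Output $\eps_t=\delta_1+\delta_2+\delta_3$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three starting vectors are standard Gaussian and add up to $0$. By
Proposition~\ref{prop:metropolis}(b), Lemma~\ref{lem:table} applies in every
round, so $\eps_t$ is a sign. Round $t$ adds $\eps_tv_t$ to the sum of the
three vectors, which gives $S_t=G_{t,1}+G_{t,2}+G_{t,3}$. The lemma also gives
\[
\Pr(\delta_\ell=s\mid G_{t-1,1},G_{t-1,2},G_{t-1,3})
=\alpha_{v_t}^s(G_{t-1,\ell})/3\qquad(s=\pm1).
\]
The right side is a function of $G_{t-1,\ell}$, so the same identity holds
when we condition on $G_{t-1,\ell}$ alone. As $v_t$ is not random,
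Proposition~\ref{prop:metropolis}(a) and induction on $t$ show that
$G_{t,\ell}\sim\N(0,I_d)$. Finally, the initialization costs $O(d)$, and each
round consists of four inner products, three vector updates, and $O(1)$ scalar
operations.
\end{proof}

The parity obstruction of~\cite{LSS22} also shows that two Gaussians would not
suffice in Theorem~\ref{thm:main}, even for $d=T=v_1=1$. If $X,Y\sim\N(0,1)$
and $X+Y\in\{\pm1\}$, then $\cos(\pi X)=-\cos(\pi Y)$, although both cosines
have mean $e^{-\pi^2/2}>0$.

\section{Discrepancy minimization}\label{sec:discrepancy}

For completeness we derive the two discrepancy bounds, following the argument
of~\cite[Section~3]{Ade26}.

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Let $P$ be the orthogonal projection onto the span of $v_1,\dots,v_T$, let
$e_1,\dots,e_d$ be the standard basis, and put $w_m=\|Pe_m\|_2^2\in[0,1]$. Then
$\sum_m w_m=\operatorname{tr}P\le\min\{d,T\}$. The $m$th coordinate of $S_t$ is
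$\la S_t,Pe_m\ra$, which vanishes if $w_m=0$. Otherwise,
Theorem~\ref{thm:main} and convexity of the exponential give, for all
$\lambda\in\R$,
\[
\E\,e^{\lambda\la S_t,Pe_m\ra}
\le\frac13\sum_{\ell=1}^3\E\,e^{3\lambda\la G_{t,\ell},Pe_m\ra}
=e^{9\lambda^2w_m/2}.
\]
For $y\ge1$, the Chernoff bound therefore yields
\[
\Pr\big(|\la S_t,e_m\ra|>\sqrt{18y}\big)
\le2e^{-y/w_m}\le2e^{-y}e^{1-1/w_m}\le2w_me^{-y},
\]
where the last step is the inequality $e^{z-1}\ge z$ at $z=1/w_m$. Summing over
$m$, we get
\begin{equation}\label{eq:tail}
\Pr\big(\|S_t\|_\infty>\sqrt{18y}\big)\le2\min\{d,T\}\,e^{-y}
\qquad(y\ge1).
\end{equation}
Take $y=\log(2T^2/\eta)\ge\log4>1$ and sum over $t\le T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:offline}]
Run Algorithm~\ref{alg:walk} on the columns of $A$, so that $A\eps=S_T$, and
apply~\eqref{eq:tail} with $t=T$ and $y=\log(2\min\{d,T\}/\eta)>1$.
\end{proof}

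\end{document}
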